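\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Committor distributions and hidden landscapes from one observed coordinate in single-molecule experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Committor-based tests of a reaction coordinate in single-molecule experiments use only the mean and variance of the committor at each value of the observable.
Here, we prove that for overdamped equilibrium dynamics on a generic landscape, the statistics of one coordinate determine the whole committor distribution.
They also determine the landscape itself, including the number of hidden coordinates and their diffusion tensor.
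The coordinate may be sampled at any fixed rate, with Gaussian detector noise of unknown strength.
A pair of five-dimensional landscapes shows that genericity cannot be dropped.
We further show that the splitting probability test of Chodera and Pande, proposed as a necessary condition, is sufficient for such dynamics when it is met exactly.
All results concern records of unlimited length.
\end{abstract}

\maketitle

Optical traps can follow a single biomolecule through many rounds of folding and unfolding at equilibrium~\cite{woodside}.
The instrument reports one number $x$, such as the separation of two beads, while the other coordinates $y$ of the molecule and its handles remain hidden.
A standard description of the full state $z=(x,y)$ is Brownian motion on a multidimensional landscape,
\begin{equation}
\dot z(t)=-\mathbf{D}\nabla U(z)+\sqrt{2\mathbf{D}}\,R(t), \label{eq:motion}
\end{equation}
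with $U$ in units of $k_BT$, diffusion tensor $\mathbf D$, and unit white noise $R(t)$.

The quality of $x$ as a reaction coordinate is judged by the \emph{committor} $q(z)$, the probability that a trajectory started at $z$ reaches $x\le a$ before $x\ge b$.
In a simulation, one restarts the dynamics many times from each configuration and checks whether the histogram of $q$ at fixed $x$ is narrow~\cite{du,geissler}.
An experiment cannot be restarted in this way, and Chodera and Pande~\cite{cp} therefore regarded the histogram as out of reach.
They compared its mean, $\hat p_A(x)=\av{q\,|\,x}$, with the prediction $p_A(x)$ of one-dimensional diffusion, and presented agreement as necessary but not sufficient.

Later tests use the probability of being on a transition path~\cite{neupane,bm}.
For Eq.~\ref{eq:motion} this equals $2\av{q(1-q)\,|\,x}$~\cite{hummer,peters}, so it supplies the variance of the histogram; the Markovianity test of Berezhkovskii and Makarov~\cite{bm} detects a nonzero variance.
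Inverting $\hat p_A$ has been used to estimate the hidden molecular barrier~\cite{manuel}, but can be badly biased even with one hidden coordinate~\cite{covino}.
Delay embeddings have been applied to molecular landscapes~\cite{ferguson}, although the underlying theorem~\cite{takens} concerns deterministic motion and recovers it only up to a smooth distortion.
A recent stochastic version~\cite{garcia} estimates drift and diffusion in delay coordinates, with an error term proportional to the sampling interval.
For discrete kinetic schemes, whole families of different hidden models produce identical data~\cite{kienker}.

How much of the committor histogram, then, is fixed by the observed trajectory?
We show that generically all of it is, because the trajectory fixes the entire hidden model.
To our knowledge, earlier exact results did not go beyond the second moment.

\noindent\emph{Theory.}
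We allow the hidden state $y$ to range over any connected manifold $Y$ without boundary, of finite dimension $d$, with a smooth positive definite diffusion tensor that may depend on $y$.
The inverse of this tensor is a metric on $Y$, assumed complete, and $\nabla_y$, $\Delta_y$ and $dy$ refer to it.
The observed coordinate $x\in\R$ has a diffusion constant $D>0$.
Equation~\ref{eq:motion} with any constant $\mathbf D$ takes this form after a substitution $y\to y-cx$.
The landscape $U$ is smooth on $M=\R\times Y$, and $d\mu=e^{-U}dx\,dy$ is a probability measure.
We call these data a \emph{model}.
Its generator is
\begin{align}
Lf&=\Delta f-\Gamma(U,f),\qquad \Delta=D\partial_x^2+\Delta_y, \nonumber\\
\Gamma(f,g)&=D\,\partial_xf\,\partial_xg+\nabla_yf\cdot\nabla_yg .
\end{align}
We use the following standard consequences of completeness and finite mass~\cite{bgl}.
The operator $L$ is essentially self-adjoint on $C_c^\infty(M)$ in $L^2(\mu)$, and $P_t=e^{tL}$ defines a nonexplosive, reversible, mixing diffusion.
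On $M$, and likewise on $Y$, there are cutoffs $\chi_n\in C_c^\infty$ with $0\le\chi_n\le1$, $\chi_n\to1$ and $\Gamma(\chi_n,\chi_n)\le n^{-2}$.

The \emph{record} is the equilibrium sequence
\begin{equation}
X_j=x(j\tau)+\sigma\eta_j ,
\end{equation}
where $\tau>0$ is a known sampling interval, $\sigma\ge0$ is unknown, and the $\eta_j$ are standard Gaussians independent of each other and of $z$.
One infinite record yields its own probability law by ergodicity.
We say that the record \emph{determines} a quantity if that quantity is the same in any two models whose records have the same law.
The second model is marked by tildes, and may differ from the first in $Y$, $d$, $U$, $\sigma$ and all diffusion coefficients.

The argument rests on two commutators that contain no derivatives.
Regarding functions as multiplication operators, we have
\begin{align}
[[L,f],g]&=2\Gamma(f,g), \label{eq:comm1}\\
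[L,[L,x]]&=w\equiv D\,[\Gamma(U,\partial_xU)-\Delta\partial_xU]. \label{eq:comm2}
\end{align}
The first follows from $[L,f]=2\Gamma(f,\cdot)+(Lf)$.
For the second, write $-e^{-U/2}Le^{U/2}=H=-\Delta+V$, where $V=\frac14\Gamma(U,U)-\frac12\Delta U$.
Then $[H,x]=-2D\partial_x$ and $[H,[H,x]]=2D\,\partial_xV=w$.
The function $w$ is the mean acceleration known from the theory of reciprocal diffusions~\cite{reciprocal}.
It depends on the hidden coordinates, and it will act as a second detector channel.

Define the \emph{hierarchy} $\ff=(x,w,\Gamma(x,w),\Gamma(w,w),\dots)$ by listing, in a fixed order, all expressions built from $x$ and $w$ by repeated use of $\Gamma$.

\begin{theorem}\label{th:hier}
In every model, the record determines $\sigma$ and the law of the continuous-time process $\ff(z(t))$.
\end{theorem}

\begin{proof}
We first remove the noise.
For $j\ge1$, the spectral theorem for $P_\tau$ and the unit vector $e^{ix}$ gives
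\begin{equation}
\av{e^{i(X_j-X_0)}}=e^{-\sigma^2}\int\lambda^j\,d\nu(\lambda).
\end{equation}
Here $\nu$ is a probability measure on $(0,1]$; it has no atom at zero because $e^{\tau L}$ is injective.
These numbers are all the moments of the measure $e^{-\sigma^2}\lambda\,d\nu$, so they fix it.
Integrating $1/\lambda$ against that measure gives $e^{-\sigma^2}$.
Dividing characteristic functions by those of the noise then gives the law of the sequence $x(j\tau)$.

Next we connect the two models.
Let $K\subset L^2(\mu)$ be the closed span of the vectors
\begin{equation}
\phi_0(x)P_\tau\phi_1(x)\cdots P_\tau\phi_m(x)\,1 ,
\end{equation}
with $m\ge0$ and bounded Borel $\phi_i$.
Because $P_\tau$ is self-adjoint, the inner product of two such vectors is a multi-time average of $x(j\tau)$.
Sending each vector to its counterpart in the second model therefore defines an isometry $T$ on $K$.
Set $T=0$ on $K^\perp$.
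The operators $P_\tau$ and $\phi(x)$ and their adjoints preserve $K$, so they also preserve $K^\perp$.
Hence $T1=1$, $T^*1=1$, and
\begin{equation}
T\phi(x)=\phi(\tilde x)T,\qquad TP_t=\tilde P_tT \label{eq:T}
\end{equation}
for $t=\tau$.
This extends to all $t>0$, since $\lambda^{t/\tau}$ is a uniform limit of polynomials on $[0,1]$.

Now call two differential operators $B$ and $\tilde B$ with smooth coefficients \emph{matched} if $TB\varphi=\tilde BT\varphi$, as distributions, for every $\varphi\in C_c^\infty(M)$.
Linear combinations of matched pairs are matched.
So are products, because $B$ preserves $C_c^\infty(M)$.
Differentiating Eq.~\ref{eq:T} at $t=0$ matches $L$ with $\tilde L$.
Taking $\phi$ to be ever wider truncations of the identity matches $x$ with $\tilde x$.
By Eqs.~\ref{eq:comm1} and~\ref{eq:comm2}, every member of $\ff$ is matched with the corresponding member of $\tilde\ff$.

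Let $f$ be a finite real linear combination of members.
It is bounded on the support of $\varphi$, so summing the exponential series gives $Te^{if}\varphi=e^{i\tilde f}T\varphi$.
By density, $Te^{if}=e^{i\tilde f}T$.
Each matrix element of this identity equates the Fourier transforms of two finite complex measures on $\R^{\mathbb N}$, and the measures must then agree.
Thus
\begin{equation}
T\phi(\ff)=\phi(\tilde\ff)T \label{eq:Tf}
\end{equation}
for every bounded Borel $\phi$.
Together with Eq.~\ref{eq:T} and $T1=T^*1=1$, this shows that every average $\av{\phi_0(\ff)P_{t_1}\phi_1(\ff)\cdots P_{t_m}\phi_m(\ff)1}$ is the same in both models.
These averages fix the law of a continuous process.
\end{proof}

The first two steps have precedents.
Serial dependence can identify unknown noise~\cite{gassiat}, reversibility removes aliasing for fully observed diffusions~\cite{aliasing}, and equal data imply unitary equivalence in quantum system identification~\cite{burgarth}.
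A unitary equivalence need not preserve higher moments of functions, however.
The commutators are what turn it into a statement about distributions.

To apply Theorem~\ref{th:hier} to the committor, let $q_n$ be the equilibrium average of $q$ given the first $n$ members of $\ff$, for $1\le n\le\infty$.
Let $c_A$ indicate that $x$ reaches $x\le a$ before $x\ge b$ after time zero, and let $\bar c_A$ indicate the same event for the time-reversed path.
Given $z(0)$, they are independent and each has mean $q$.
Therefore $q_n$ is also the conditional average of $c_A$, and its mean squared error is
\begin{equation}
\delta_n^2(x)\equiv\av{(q-q_n)^2|x}=\av{c_A\bar c_A|x}-\av{q_n^2|x}. \label{eq:delta}
\end{equation}
The histograms of $q_n$ and $q$ at given $x$ are thus within $\delta_n(x)$ in the quadratic Wasserstein distance.
Earlier tests are the case $n=1$, where $q_1=\hat p_A$ and $\delta_1^2$ is the committor variance.

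We call a model \emph{resolved} if $z\mapsto\ff(z)$ is one-to-one outside a set of zero equilibrium probability.

\begin{theorem}\label{th:main}
(i) In every model, the record determines $\delta_n$ and the joint law of $(x,q_n)$, for all $n\le\infty$ and $a<b$.

Suppose now that a model is resolved, and that a second, arbitrary model has a record with the same law.

(ii) The joint law of $(x,q)$ is the same in both models.

(iii) There is a smooth submersion $\Phi:\tilde M\to M$ with $x\circ\Phi=\tilde x$ such that $\Phi(\tilde z(t))$ has the law of $z(t)$.
In particular, $\tilde d\ge d$.
If the second model is also resolved, $\Phi$ is a diffeomorphism that carries its landscape and diffusion tensor onto those of the first.
\end{theorem}

Part (i) follows from Theorem~\ref{th:hier} and Eq.~\ref{eq:delta}, because $c_A$ and $\bar c_A$ are functionals of the path of $x$.
For (ii), recall that a one-to-one Borel map between standard Borel spaces has a Borel image and a Borel inverse~\cite{kechris}.
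In a resolved model, $q$ is therefore almost surely a function of $\ff$, and $\delta_\infty=0$.
By (i), $\tilde\delta_\infty=0$ as well.
So $q=q_\infty$ in both models, and (i) gives (ii).
Part (iii) and the next two theorems are proved in the Supplementary Information.

Resolved models are the rule whenever the force on $x$ depends on the hidden state.
To make this precise, embed $Y$ in a Euclidean space and set
\begin{equation}
G_\theta(y)=Q_\theta(y)\,e^{-|y|^2}, \label{eq:pert}
\end{equation}
where $Q_\theta$ is the polynomial of degree at most $2d+3$ with coefficients $\theta$.

\begin{theorem}\label{th:generic}
Suppose that $\nabla_y\partial_xU\neq0$ almost everywhere.
Then for Lebesgue-almost every $\theta$, the model with landscape $U+G_\theta$, renormalized, is resolved.
\end{theorem}

The perturbation is bounded, can be arbitrarily small, and changes neither the observable nor its coupling to the molecule.
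For an analytic landscape on $\R^{1+d}$, the hypothesis fails only when $U$ is a function of $x$ plus a function of $y$.

We can also settle the status of the original test.
Let $\pi(x)$ be the equilibrium density of $x$.
One-dimensional diffusion in the potential of mean force $F=-\ln\pi$ predicts~\cite{cp}
\begin{equation}
p_A(x)=\frac{\int_x^b ds/\pi(s)}{\int_a^b ds/\pi(s)} .
\end{equation}
Write $\E(f,g)=\int_{a<x<b}\Gamma(f,g)\,d\mu$.

\begin{theorem}\label{th:test}
In any model for which $\sup_{a\le x\le b}|\partial_xe^{-U}|$ is integrable over $Y$,
\begin{equation}
1-\frac{\hat p_A'(a)}{p_A'(a)}=\frac{\E(q-p_A,\,q-p_A)}{\E(p_A,p_A)}, \label{eq:slope}
\end{equation}
where the derivatives are taken from the right.
Consequently, $\hat p_A=p_A$ on $[a,b]$ if and only if $q(x,y)=p_A(x)$ there.
In that case $\partial_xU=F'(x)$ on $[a,b]$, so between the boundaries $x$ is exactly a one-dimensional diffusion in $F$.
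\end{theorem}

Chodera and Pande raised the possibility that a broad committor histogram might have just the mean predicted by one-dimensional diffusion.
Theorem~\ref{th:test} shows that this cannot hold on the whole interval, and it needs no genericity.

\noindent\emph{Model systems.}
With one hidden coordinate, resolution can be checked by hand.
Define $A=\nabla_yw\cdot\nabla_y$.
In any dimension, every $A^kw$ is a polynomial in members of $\ff$, by the Leibniz rule and the identity
\begin{equation}
\nabla_yf\cdot\nabla_yg=\Gamma(f,g)-\Gamma(x,f)\Gamma(x,g)/D. \label{eq:vertical}
\end{equation}
Now take $Y=\R$, a constant hidden diffusion coefficient $D_y$, and analytic $U$.
We claim that \emph{the model is resolved if, for each $x$, the function $h=w(x,\cdot)$ tends to infinities of opposite sign as $y\to\pm\infty$.}

Indeed, the zeros of $h'$ are isolated and may be discarded.
Elsewhere $Ah=D_yh'^2>0$ and $(Ah)^{-1}A=d/dh$, so the values $A^kh(y)$ fix the Taylor series of $h'^2$ as a function of $h$.
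Suppose that $y_1\neq y_2$ share these values.
Then, for one choice of sign, $h(y_1+t)$ and $h(y_2\pm t)$ solve the same analytic first-order equation with the same initial value.
They agree for small $t$, and hence for all $t$.
This makes $h$ periodic or reflection symmetric, contrary to its behavior at infinity.

Chodera and Pande illustrated their test on the surface of Rhee and Pande~\cite{rhee}, with $D=D_y=1$.
Writing $s=y-x$, it is
\begin{align}
k_BT\,U={}&(1-0.5\tanh s)(x+y-5)^2 \nonumber\\
&+0.2[(s^2-9)^2+3s]\nonumber\\
&+15e^{-(x-2.5)^2-(y-2.5)^2}\nonumber\\
&-20e^{-(x-4)^2-(y-4)^2}.
\end{align}
At fixed $x$, $U$ is $\gamma s^4$, with $\gamma=0.2/k_BT$, plus a remainder whose first derivatives are $O(|y|)$ and whose higher derivatives are bounded.
Equation~\ref{eq:comm2} gives $w=-96\gamma^2s^5+O(|y|^3)$, so the criterion applies.
The coordinate $x$, rejected in Ref.~\cite{cp} as a reaction coordinate, therefore determines its own committor histograms and the full two-dimensional surface, up to a shift or reflection of $y$.

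Some hypothesis is nevertheless needed in Theorem~\ref{th:main}(ii).
Our counterexample adapts the transplantation used to build isospectral drums with mixed boundary conditions~\cite{lpp}.
Take $Y=\R^4$ and unit diffusion constants, and put $r=|y|$ and $\cos\vartheta=y_1/r$.
Define
\begin{align}
H_\epsilon&=-\Delta+\tfrac14(x^2+r^2)+\epsilon v,\nonumber\\
v&=\tanh(x)\,e^{-r^2}r^4\cos4\vartheta .
\end{align}
The function $v$ is bounded and analytic, since $r^4\cos4\vartheta=8y_1^4-8y_1^2r^2+r^4$.
Let $\psi_\epsilon>0$ be the normalized ground state and $E_\epsilon$ its energy.
The analytic landscape $U_\epsilon=-2\ln\psi_\epsilon$ has generator $L_\epsilon=-\psi_\epsilon^{-1}(H_\epsilon-E_\epsilon)\psi_\epsilon$.

\begin{theorem}\label{th:counter}
The landscapes $U_\epsilon$ and $U_{-\epsilon}$ give the same law for the entire trajectory $x(t)$.
For any $a<b$ and all sufficiently small $\epsilon>0$, they give different joint laws of $(x,q)$.
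\end{theorem}

To prove the first statement, consider the functions of $(x,r,\vartheta)$ that are even in $y_1$.
They form the fixed subspace of a symmetry group of $H_\epsilon$, so this subspace reduces $H_\epsilon$ and contains $\psi_\epsilon$.
It is the orthogonal sum, over odd $m\ge1$, of the sectors $g(x,r)\,e_m(\vartheta)$, where $e_m=\sin m\vartheta/\sin\vartheta$ is a spherical harmonic.
Each sector is invariant under $H_0$ and under functions of $x$, while
\begin{equation}
2\cos4\vartheta\;e_m=e_{m+4}+e_{m-4},\qquad e_{-m}=-e_m . \label{eq:ladder}
\end{equation}
Let $S$ multiply sector $m$ by $s_m=\sqrt2\cos(m\pi/4)=\pm1$.
Since $s_{m\pm4}=-s_m$ and $s_{-m}=s_m$, the unitary $S$ anticommutes with $v$.
Hence $SH_\epsilon S=H_{-\epsilon}$ on the subspace, $E_\epsilon=E_{-\epsilon}$, and $S\psi_\epsilon=\pm\psi_{-\epsilon}$.
Every multi-time average of $x$ is a ground-state expectation of a product of factors $\phi(x)$ and $e^{-t(H_\epsilon-E_\epsilon)}$, and so is unchanged by $\epsilon\to-\epsilon$.

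The two committor histograms therefore have equal means and variances.
We show in the Supplementary Information that, to leading order in $\epsilon$, they are skewed in opposite directions.

\noindent\emph{Force spectroscopy.}
A common model of a molecule joined to a bead by a linker of stiffness $\kappa>0$ is $U=G(y)+\frac12\kappa(x-y)^2$, where $y$ is the molecular extension~\cite{covino}.
Here
\begin{equation}
w=D\kappa\,[(D+D_y)\kappa(x-y)-D_yG'(y)] .
\end{equation}
The criterion above holds for every analytic, normalizable $G$ with $yG'(y)\ge0$ at large $|y|$.
Between two such models with the same record, the map $\Phi$ of Theorem~\ref{th:main} preserves $x$, $U$ and $\Gamma$.
It therefore preserves $\Gamma(x,x)=D$, $\Gamma(x,\Gamma(x,U))=D^2\kappa$, and $\Gamma(x,U)=D\kappa(x-y)$, and hence $y$ itself.
Within this class, the record determines $G$, $\kappa$, $D$ and $D_y$ without any calibration of the linker.
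This holds however soft the linker or slow the bead, including regimes in which committor inversion gives the wrong barrier~\cite{covino}.

\noindent\emph{Non-uniform diffusion.}
The proofs of Theorems~\ref{th:hier} and~\ref{th:main} use the product form of $M$ and the constancy of $D$ only to obtain Eq.~\ref{eq:comm2}.
Consider instead any connected manifold $M$, any smooth diffusion tensor whose inverse is a complete metric, and any smooth observable $x(z)$.
Both theorems then hold in this larger class, with the hierarchy generated by $x$ alone.
Its first new member, $\Gamma(x,x)$, is the local quadratic variation used in noise-free filtering~\cite{joannides}.
For \emph{every} such system, almost every perturbation of the observable of the form of Eq.~\ref{eq:pert} is resolved (Supplementary Information).
This is a counterpart of Takens' theorem for reversible diffusions, and it recovers the energies and the metric as well as the manifold.

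For product models with a profile $D(x)$, as in Ref.~\cite{cp}, the joint law of $x$ and $\Gamma(x,x)=D(x)$ determines the profile.
The substitution $x\to\int dx/\sqrt{D(x)}$ then makes $D$ constant in both models and preserves Eq.~\ref{eq:T}.
Theorems~\ref{th:hier}--\ref{th:test} therefore apply with $w$ included.
In Theorem~\ref{th:test}, $D(x)$ must be the true short-time coefficient; a profile fitted at a finite lag need not have this property.

\noindent\emph{Discussion.}
For generic overdamped dynamics, the inability to prepare a microscopic configuration does not hide the committor histogram.
The equilibrium record contains it, along with the landscape that produces it.
Exact symmetries can leave a model unresolved, but Eq.~\ref{eq:delta} still applies, and the record then fixes the size of the part of $q$ that the hierarchy misses.

These are statements about exact statistics, and we give no estimator with a finite-sample guarantee.
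Passing from $P_\tau$ to $L$ amplifies errors in fast modes, and higher members of the hierarchy involve higher derivatives.
We expect only the first few members to be within reach of real records.
Likewise, Theorem~\ref{th:test} involves the relative error of a boundary slope, which is hard to measure when the barrier is high~\cite{covino}.
It does not certify two curves that merely look alike.

We have also assumed reversible overdamped motion, instantaneous sampling, and white Gaussian detector noise.
Outside the overdamped class, even the transition-path probability can fail as a measure of coordinate quality~\cite{brunig}.
We leave open whether landscapes remain identifiable with inertia or with a detector that averages over time.

\section*{Supplementary Information}

\noindent\emph{Proof of Theorem~\ref{th:main}(iii).}
The passage from an operator to a point map follows the idea of Ref.~\cite{arendt}.
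Choose a Borel map $\Lambda$ with $\Lambda(\ff(z))=z$ almost everywhere, and put $\Phi=\Lambda\circ\tilde\ff$.
By Theorem~\ref{th:hier}, $\Phi$ carries $\tilde\mu$ to $\mu$, and $\Phi(\tilde z(t))$ has the finite-dimensional laws of $z(t)$.
By Eq.~\ref{eq:Tf}, $Tf=f\circ\Phi$ for bounded Borel $f$, and $\ff\circ\Phi=\tilde\ff$, both almost everywhere.

For real $f\in C_c^\infty(M)$, Eq.~\ref{eq:T} puts $Tf$ in the domain of every power of $\tilde L$.
By elliptic regularity it has a smooth representative, which we use from now on.
By continuity, the relations
\begin{equation*}
T(fg)=Tf\,Tg,\quad |Tf|\le\sup|f|,\quad \tilde LTf=TLf
\end{equation*}
hold at every point.
Since $2\Gamma(f,g)=L(fg)-fLg-gLf$, also
\begin{equation}
\tilde\Gamma(Tf,Tg)=T\Gamma(f,g). \label{eq:metric}
\end{equation}

For each $\tilde z$, the functional $f\mapsto Tf(\tilde z)$ extends to a bounded multiplicative functional on $C_0(M)$.
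It is therefore either zero or evaluation at a point.
The functions $T\chi_n$ tend to $1$ almost everywhere, and by Eq.~\ref{eq:metric} they have Lipschitz constant at most $1/n$.
They thus tend to $1$ everywhere, which excludes the zero functional.
So $\Phi$ has a version for which $f\circ\Phi=Tf$ is smooth for all $f\in C_c^\infty(M)$.
Taking $f$ to be bump functions shows that this version is continuous, and taking cut-off coordinates shows that it is smooth.
Equation~\ref{eq:metric} says that pullback by $\Phi$ preserves the lengths of covectors, so $\Phi$ is a submersion.

If the second model is resolved, exchange the roles to obtain $\tilde\Phi:M\to\tilde M$.
Then $\Phi\circ\tilde\Phi$ preserves $\mu$ and $\ff$.
It is the identity almost everywhere, and hence everywhere.
The same holds for $\tilde\Phi\circ\Phi$.
Thus $\Phi$ is a diffeomorphism that preserves the metric and the equilibrium measure, and so also the landscape.
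\qed

\noindent\emph{Proof of Theorem~\ref{th:generic}.}
We use a dimension count of the kind familiar from embedding theory~\cite{takens,sauer}.

\begin{lemma}
Let $N$ be a Riemannian manifold of dimension $m\ge1$, let $y\in N$, and let $h_\theta$ be smooth functions on $N$ that depend affinely on $\theta\in\R^p$.
Suppose that for each $y'\neq y$, varying $\theta$ can change the order-$m$ Taylor polynomial of $h_\theta$ at $y$ arbitrarily while fixing the one at $y'$.
Put $W_\theta=(h,Ah,\dots,A^mh)$, with $h=h_\theta$ and $A=\nabla h\cdot\nabla$.
Then for almost every $\theta$, no $y'\neq y$ has $W_\theta(y')=W_\theta(y)$.
\end{lemma}

\begin{proof}
The parameters with $\nabla h_\theta(y)=0$ form a proper affine subspace, which we discard.
The value $A^kh(y)$ depends on derivatives of order at most $k$.
We have $Ah=|\nabla h|^2$ and, by induction for $k\ge2$,
\begin{equation*}
A^kh=2\,\nabla^kh(\nabla h,\dots,\nabla h)+\cdots,
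\end{equation*}
where the omitted terms contain only derivatives of order below $k$.
For each $0\le k\le m$, some variation of the order-$k$ Taylor coefficients at $y$ therefore changes $A^kh(y)$ at a nonzero rate.
It leaves the earlier components, and all of $W_\theta(y')$, fixed.
So $(\theta,y')\mapsto W_\theta(y)-W_\theta(y')$ is a submersion into $\R^{m+1}$ for $y'\neq y$.
Its zero set is a manifold of dimension $p+m-(m+1)=p-1$, whose projection to $\R^p$ has measure zero.
\end{proof}

Fix $(x,y)$ where $\mathbf u=D\nabla_y\partial_xU$ is nonzero.
By Eq.~\ref{eq:comm2}, adding $G_\theta$ to $U$ changes $w(x,\cdot)$ to
\begin{equation*}
h_\theta=w(x,\cdot)+\mathbf u(x,\cdot)\cdot\nabla_yG_\theta .
\end{equation*}
Given $y'\neq y$, choose an affine function $\ell$ on the ambient space with $\ell(y')=0$ and $\ell(y)=1$.
Consider variations $\ell^{d+2}Q\,e^{-|y|^2}$ of $G_\theta$, with $\deg Q\le d+1$.
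They vanish through order $d+1$ at $y'$, and realize every Taylor polynomial of order $d+1$ at $y$.
Because $\mathbf u\neq0$, the equation $\mathbf u\cdot\nabla_yG=g$ is solvable near $y$ for any smooth $g$.
These variations thus realize every order-$d$ Taylor polynomial of $h_\theta$ at $y$, and the Lemma applies with $N=Y$.

The set of $(\theta,x,y)$ for which some $y'\neq y$ has the same $W_\theta$ is $\sigma$-compact, and hence measurable.
By Fubini's theorem, for almost every $\theta$, almost every point is the only one with its values of $x$ and $W_\theta$.
These values are functions of $\ff$ by Eq.~\ref{eq:vertical}, so the model is resolved.
\qed

For a general observable, apply the Lemma with $N=M$, of dimension $m\ge1$ and embedded in a Euclidean space.
Take $h_\theta=x(z)+Q_\theta(z)e^{-|z|^2}$ with $\deg Q_\theta\le2m+1$.
The variations $\ell^{m+1}Q\,e^{-|z|^2}$ with $\deg Q\le m$ verify its hypothesis.
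Each $A^kh_\theta$ belongs to the hierarchy of $h_\theta$, and the same use of Fubini's theorem proves the claim in the main text.

\noindent\emph{Proof of Theorem~\ref{th:test}.}
The hypothesis makes $\pi$ positive and continuously differentiable on $[a,b]$.
In the slab $a<x<b$, the committor solves $Lq=0$ and is smooth up to the faces, where it equals $1$ and $0$.
Put $u=q-p_A$, which vanishes on both faces and satisfies $|u|\le1$.
Multiplying $Lq=0$ by $\chi_n(y)^2u$ and integrating by parts over the slab gives
\begin{equation*}
\int\chi_n^2\,\Gamma(q,u)\,d\mu=-2\int\chi_nu\,\Gamma(q,\chi_n)\,d\mu .
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\Big(\int\chi_n^2\,\Gamma(q,q)\,d\mu\Big)^{1/2}\le\E(p_A,p_A)^{1/2}+2/n .
\end{equation*}
Letting $n\to\infty$ shows first that $\E(q,q)$ is finite, and then that $\E(q,u)=0$.
In the same way, $\E(q,\phi)=0$ for every smooth $\phi(x)$ that vanishes at $a$ and $b$.
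Hence
\begin{equation*}
J=-D\int\partial_xq\;e^{-U}dy
\end{equation*}
has the same value for almost every $x$.
The quantity $J_1=-D\pi p_A'$ is also constant.
Since $\int_a^bp_A'\,dx=-1$, we find $\E(q,q)=\E(q,p_A)=J$ and $\E(p_A,p_A)=J_1$.
Thus $\E(u,u)=J_1-J$, a known expression for the error in the reactive flux~\cite{zhang}.

It remains to read $J$ from $\hat p_A$.
Integrating $\partial_x[(1-q)e^{-U}]$ over $[a,x]\times Y$ gives
\begin{multline*}
\pi(x)[1-\hat p_A(x)]=\frac{J}{D}(x-a)\\
+\int_a^xds\int(1-q)\,\partial_se^{-U(s,y)}\,dy .
\end{multline*}
The inner integral tends to zero as $s\downarrow a$, by dominated convergence.
So $\hat p_A'(a)=-J/[D\pi(a)]$, while $p_A'(a)=-J_1/[D\pi(a)]$.
This proves Eq.~\ref{eq:slope}.

If $\hat p_A=p_A$, then $\E(u,u)=0$ and so $u=0$; the converse is immediate.
In that case $Lp_A=0$, which reads $\partial_xU=p_A''/p_A'=F'$.
\qed

\noindent\emph{Completion of the proof of Theorem~\ref{th:counter}.}
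At $\epsilon=0$, the committor is a function $p(x)$ with $p''=xp'$ and $p'<0$ on $[a,b]$.
With the lowering operator $B=\partial_x+x/2$, we have $\psi_\epsilon L_\epsilon p=2p'B\psi_\epsilon$ in the slab.
Let $H^{\rm D}_\epsilon$ be $H_\epsilon$ on the slab with Dirichlet conditions.
Then $H_0^{\rm D}-E_0$ has a positive lower bound, and so does $H_\epsilon^{\rm D}-E_\epsilon$ for small $\epsilon$.
Dynkin's formula gives
\begin{equation}
\psi_\epsilon(q_\epsilon-p)=(H^{\rm D}_\epsilon-E_\epsilon)^{-1}\,2p'B\psi_\epsilon . \label{eq:dynkin}
\end{equation}

A simple isolated eigenvalue and its eigenvector are analytic under a bounded perturbation~\cite{rs}.
Since $H_0\psi_\epsilon=(E_\epsilon-\epsilon v)\psi_\epsilon$, the expansion $\psi_\epsilon=\psi_0+\epsilon\dot\psi+O(\epsilon^2)$ holds in the graph norm of $H_0$, in which $B$ is bounded.
Equation~\ref{eq:ladder} gives $2\cos4\vartheta=e_5-e_3$, so the first-order energy shift vanishes and $(H_0-E_0)\dot\psi=-v\psi_0$.
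Using $B\psi_0=0$ and $BH_0=(H_0+1)B$, we obtain
\begin{equation*}
B\dot\psi=-(H_0-E_0+1)^{-1}(\partial_xv)\psi_0 .
\end{equation*}
Divided by $\epsilon$, Eq.~\ref{eq:dynkin} therefore converges in $L^2$ to $\psi_0\dot q$, where
\begin{align*}
\dot q&=\alpha_5(x,r)\,e_5-\alpha_3(x,r)\,e_3,\\
\psi_0\alpha_m&=(H_{(m)}^{\rm D}-E_0)^{-1}|p'|\,(H_{(m)}-E_0+1)^{-1}g,\\
g&=\psi_0\,r^4e^{-r^2}/\cosh^2x .
\end{align*}
Here $H_{(m)}$ is $H_0$ on sector $m$, which is the radial operator plus the potential $(m^2-1)/r^2$.
By the Feynman--Kac formula, both resolvents have positive kernels that strictly decrease with $m$.
Hence $\alpha_3>\alpha_5>0$ almost everywhere in the slab.
Also, $\dot q$ is bounded, because $\partial_xv$, $p'$ and the mean exit time from the slab at $\epsilon=0$ are bounded.

The $e_m$ are orthonormal under the angular average, and
\begin{equation*}
e_3^2=e_1+e_3+e_5,\qquad e_5^2=e_1+e_3+e_5+e_7+e_9 .
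\end{equation*}
Each of $e_3^3$, $e_3^2e_5$, $e_3e_5^2$ and $e_5^3$ thus has angular average $1$.
It follows that
\begin{equation*}
\int_{a<x<b}\dot q^3\,d\mu_0=\int_{a<x<b}(\alpha_5-\alpha_3)^3\,d\mu_0<0 ,
\end{equation*}
so $\dot q$ and $-\dot q$, extended by zero outside the slab, have different laws.

As $\epsilon\to0$, $\mu_\epsilon\to\mu_0$ in total variation, and $(q_\epsilon-p)/\epsilon\to\dot q$ in $\mu_0$-probability.
The law of $(q_{\pm\epsilon}-p(x))/\epsilon$ under $\mu_{\pm\epsilon}$ therefore converges to that of $\pm\dot q$.
The two limits differ, so the joint laws of $(x,q)$ differ for all small $\epsilon>0$.
\qed

\end{document}
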